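# The Lipschitz-free space over a separable Banach space with the bounded approximation property has a Schauder basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for a separable Banach space $X$, the Lipschitz-free space $\mathcal F(X)$ has a Schauder basis if and only if $X$ has the bounded approximation property. In particular, $\mathcal F(\ell_2)$ has a Schauder basis. The basis constant depends only on the approximation constant of $X$. Hence the free spaces over all finite-dimensional normed spaces have bases with one absolute constant.

## 1. Introduction

Let $X\ne\{0\}$ be a real Banach space, and let $\mathrm{Lip}_0(X)$ be the space of Lipschitz functions on $X$ that vanish at $0$. The Lipschitz-free space $\mathcal F(X)$ is the closed span of the evaluations $\delta(x)$ in $\mathrm{Lip}_0(X)^*$. Its dual is $\mathrm{Lip}_0(X)$.

The space $X$ has the $\lambda$-bounded approximation property ($\lambda$-BAP) if its identity can be approximated on finite sets by finite-rank operators of norm at most $\lambda$. It has the BAP if this holds for some $\lambda$.

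**Previous results.** Godefroy and Kalton [GK, Theorem 5.3] proved that $X$ has the $\lambda$-BAP if and only if $\mathcal F(X)$ does. This left the problem of deciding when $\mathcal F(X)$ has a Schauder basis, or at least a finite-dimensional decomposition (FDD). For general separable Banach spaces the BAP does not imply the existence of a basis (Szarek [S]). The main positive results were the following.

- If $X$ is Pełczyński's universal basis space, then $\mathcal F(X)\simeq X$ [GK].
- Borel-Mathurin [BM] constructed an FDD of $\mathcal F(\mathbb R^n)$, with a constant depending on $n$.
- Lancien and Pernecká [LP] constructed monotone FDDs of $\mathcal F(\ell_1^n)$ and $\mathcal F(\ell_1)$.
- Hájek and Pernecká [HP] constructed bases of $\mathcal F(\ell_1)$ and $\mathcal F(\mathbb R^n)$. Their method uses the $\ell_1$ norm, and passing to another norm on $\mathbb R^n$ costs a factor depending on $n$.
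- There are parallel results for nets in Banach spaces [HN, HM]. These include dimension-free constants for nets in finite-dimensional spaces [HM].

To my knowledge, not even an FDD was known for $\mathcal F(\ell_2)$, or for $\mathcal F(\ell_p)$ with $1<p<\infty$.

**New results.** We solve the problem for all Banach spaces.

**Theorem.** *For every $\lambda\ge1$ there is $C(\lambda)<\infty$ with the following property. If $X$ is a separable Banach space with the $\lambda$-BAP, then $\mathcal F(X)$ has a Schauder basis with basis constant at most $C(\lambda)$.*

**Corollary.**

1. *For separable $X$, the following are equivalent: $X$ has the BAP; $\mathcal F(X)$ has an FDD; $\mathcal F(X)$ has a Schauder basis.*
2. *The spaces $\mathcal F(\ell_p)$ and $\mathcal F(L_p[0,1])$, $1\le p<\infty$, have Schauder bases.*
3. *There is an absolute constant $C$ such that $\mathcal F(E)$ has a basis with constant at most $C$ for every finite-dimensional normed space $E$.*

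The corollary follows from the theorem and [GK, Theorem 5.3]. Note that $X$ itself need not have a basis.

A separable $X$ is isometric to a $1$-complemented subspace of $\mathcal F(X)$ [GK]. So we also obtain a canonical form of the theorem of Pełczyński [P] and Johnson–Rosenthal–Zippin [JRZ], which says that a separable space with the BAP is complemented in a space with a basis. One can always take that space to be $\mathcal F(X)$.

**Method.** Our argument has parallels with the scheme that Cúth and Doucha [CD] used for ultrametric spaces. They obtain a basis from commuting projections that add one point at a time. They also pass to geometrically separated scales, exhibit the free space as a complemented subspace of $\ell_1$, and finish with Pełczyński's theorem.

We discretize the $n$ coordinates of a finite-dimensional quotient of $X$ at $n$ widely separated scales. The grid points are strings of $n$ digits, that is, the leaves of a tree of height $n$. At the $k$-th scale we retain only the quotient by the first $k-1$ coordinates, with weight $4^{-k}$. The losses caused by discretizing the coordinates then form a geometric series instead of accumulating.

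The resulting finite-dimensional space is uniformly complemented in $\ell_1(\mathcal F(X))$. Adding the leaves one at a time gives it a basis with an absolute constant. Where [CD] uses nearest-point retractions, we use projections built from the resolvent of a directed random walk. This model, constructed in Section 3, is the main new ingredient.

We also use three known ideas:

- coordinatewise affine interpolation of smoothed functions [LP, PS];
- averaging Lipschitz functions by invariant means (see [BL, Chapter 7]);
- turning approximating operators into projections by adding finite-dimensional summands [JRZ, L].

## 2. Conventions

We write $Y\prec_C W$ if there are operators $J:Y\to W$ and $Q:W\to Y$ with $QJ=I$ and $\|J\|\|Q\|\le C$. This relation is transitive, with the constants multiplying, and it passes to $\ell_1$-sums and $\ell_\infty$-sums. For a function $f$ we put $f^\circ=f-f(0)$.

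We use the principle of local reflexivity [JRZ] in the following form.

**(LR)** *Let $U$ be finite-dimensional, let $S:W^*\to U$ be bounded, and let $F\subset W^*$ be finite-dimensional. There is a weak\*-continuous $S':W^*\to U$ with $S'|_F=S|_F$ and $\|S'\|\le2\|S\|$.*

This is the usual statement applied to $S^*(U^*)\subset W^{**}$. We also use the fact that every abelian group has a translation-invariant mean on its bounded functions.

**Folding maps.** Let $\Lambda$ be a lattice in a finite-dimensional normed space $E$, and suppose its nonzero vectors have norm at least $r$. Then there is a $\Lambda$-periodic $3$-Lipschitz map $\kappa:E\to E$ with $\kappa(x)=x$ for $\|x\|\le r/4$.

Indeed, put $\eta(t)=\min\{1,\max\{0,2-4t/r\}\}$. The map $x\mapsto\eta(\|x\|)x$ is $3$-Lipschitz and vanishes outside the open ball of radius $r/2$. The $\Lambda$-translates of this ball are disjoint, so we may take for $\kappa$ the sum of the $\Lambda$-translates of the map.

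## 3. The finite-dimensional model

**Proposition 1.** *Let $E$ be a normed space of dimension $n\ge1$, let $K\subset E$ be finite, and let $\varepsilon>0$. There is a finite-dimensional normed space $U$ with the following properties.*

**(a)** *There are quotients $E_1,\dots,E_n$ of $E$ and full-rank lattices $\Lambda_k\subset E_k$ such that*
$$U\prec_{1152}\mathbb R\oplus_\infty Y_1\oplus_\infty\dots\oplus_\infty Y_n,$$
*where $Y_k$ is the space of $\Lambda_k$-periodic functions in $\mathrm{Lip}_0(E_k)$.*

**(b)** *$U$ has a basis with constant at most $200$.*

**(c)** *There are a weak\*-continuous operator $\alpha:\mathrm{Lip}_0(E)\to U$ and an operator $\beta:U\to\mathrm{Lip}_0(E)$ with $\|\alpha\|\le3$, $\|\beta\|\le96$ and*
$$|\beta\alpha f(x)-f(x)|\le\varepsilon\,\mathrm{Lip}(f)\qquad(x\in K,\ f\in\mathrm{Lip}_0(E)).$$

The construction depends on a large integer $q$. In this section, $O(\cdot)$ and $o(1)$ refer to $q\to\infty$, with bounds depending only on $n$. All assertions are made for sufficiently large $q$.

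### 3.1. Definition of the norm

Choose an Auerbach basis $e_1,\dots,e_n$ of $E$, with biorthogonal functionals $u_1,\dots,u_n$. Thus $\|e_i\|=\|u_i\|=1$. Put
$$E_k=E/\mathrm{span}(e_1,\dots,e_{k-1}).$$
Then $E_k^*=\mathrm{span}(u_k,\dots,u_n)\subset E^*$ isometrically. For $i\ge k$ we also write $e_i$ for its image in $E_k$.

Set
$$h_k=q^{-2k},\qquad \tau_k=q^{-2k-1}.$$
Each term of the sequence $h_1,\tau_1,h_2,\tau_2,\dots$ is $q$ times the next. Define integers
$$m_n=1,\qquad m_{i-1}=m_i/h_i\quad(1\le i\le n),\qquad N=qm_0.$$
Every element of $\mathbb Z_N=\mathbb Z/N\mathbb Z$ has a digit expansion
$$z=\sum_{i=1}^n d_im_i,\qquad 0\le d_1<q/h_1,\qquad 0\le d_i<1/h_i\quad(i\ge2).\tag{1}$$

Let $V$ be the space of real functions on $\mathbb Z_N$. For $g\in V$ and $1\le i,k\le n$ put
$$\sigma_ig(z)=g(z-m_i),\qquad D_i=\frac{I-\sigma_i}{h_i},$$
$$\nabla_kg=\sum_{i\ge k}(D_ig)\,u_i,\qquad p_k(g)=\max_z\|\nabla_kg(z)\|_{E^*}.$$
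Let $p_{n+1}=0$. The Auerbach property gives, for $k\le j\le n$,
$$\|D_jg\|_\infty\le p_k(g),\qquad p_j(g)\le(1+j-k)\,p_k(g),\qquad p_k(g)\le\|D_kg\|_\infty+p_{k+1}(g).\tag{2}$$

By an *average* we mean a convex combination of translation operators on $V$. Averages commute with each other and with the $D_i$. They do not increase $\|\cdot\|_\infty$ or any $p_k$. For $1\le k\le n$ define the averages
$$b_{i,k}=\frac{h_i}{\tau_k}\sum_{r=0}^{\tau_k/h_i-1}\sigma_i^r\quad(i>k),\qquad b_k=\prod_{i>k}b_{i,k},$$
$$S_k=b_k^2\prod_{i>k}\frac{I+\sigma_i}{2},\qquad M_k=S_kS_{k+1}\cdots S_n.$$
Thus $S_n=M_n=I$. We also put $M_{n+1}=I$ and $S_0=M_0=0$. Telescoping gives
$$I=\sum_{k=1}^n(I-S_{k-1})M_k.\tag{3}$$

For $i>k$ we have
$$D_ib_{i,k}=\tau_k^{-1}\bigl(I-\sigma_i^{\tau_k/h_i}\bigr),\qquad \|(I-b_{i,k})g\|_\infty\le\tau_k\|D_ig\|_\infty.\tag{4}$$
Together with $\|D_kg\|_\infty\le2h_k^{-1}\|g\|_\infty$, this yields, for $1\le k\le n$,
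$$p_k(M_kg)\le\frac{2n}{\tau_k}\|g\|_\infty,\qquad \|(I-S_k)g\|_\infty\le3n\tau_k\,p_{k+1}(g).\tag{5}$$

We define $U$ to be $V$ equipped with
$$\|f\|_U=\max\Bigl\{\frac{|f(0)|}{q},\ \max_{1\le k\le n}4^{-k}p_k(M_kf)\Bigr\}.$$
The last estimate of the next lemma shows that this is a norm.

**Lemma 2.** *If $\|f\|_U\le1$, then for $1\le k\le n$,*
$$\|f-M_kf\|_\infty=O(\tau_k),\qquad \|D_kf\|_\infty\le2\cdot4^k,\qquad p_k(M_{k+1}f)\le6\cdot4^k,\qquad \|f\|_\infty\le10q.$$

*Proof.* We have $f-M_kf=\sum_{j>k}(I-S_{j-1})M_jf$. By (5), the $j$-th term has supremum norm at most $3n\tau_{j-1}4^j$. This proves the first estimate. It follows that
$$\|D_kf\|_\infty\le p_k(M_kf)+O(\tau_k/h_k)\le4^k+o(1),$$
which gives the second. By (2),
$$p_k(M_{k+1}f)\le\|D_kf\|_\infty+p_{k+1}(M_{k+1}f)\le 6\cdot 4^k.$$
Finally, (1) gives
$$\|f\|_\infty\le|f(0)|+q\|D_1f\|_\infty+\sum_{i\ge2}\|D_if\|_\infty\le9q+O(1).\qquad\square$$

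**Lemma 3.** *Suppose $g_1,\dots,g_n\in V$ satisfy $p_k(g_k)\le4^k$. Then $F=\sum_k(I-S_{k-1})g_k$ satisfies $p_j(M_jF)\le12\cdot4^j$ for all $j$.*

*Proof.* Fix $j$ and put $t_k=p_j\bigl(M_j(I-S_{k-1})g_k\bigr)$.

If $k\le j$, then $t_k\le2(1+j-k)4^k$ by (2). These terms sum to at most
$$2\cdot4^j\sum_{d\ge0}(1+d)4^{-d}=\tfrac{32}{9}\,4^j.$$

If $k=j+1$, then (2) and (5) give
$$t_k\le\frac2{h_j}\|(I-S_j)g_{j+1}\|_\infty+2p_{j+1}(g_{j+1})\le o(1)+8\cdot4^j.$$

If $k\ge j+2$, the two estimates in (5) give $t_k=O(\tau_{k-1}/\tau_j)=o(1)$.

Since $32/9+8<12$, the lemma follows. $\square$

### 3.2. Proof of (a)

Let $\Gamma_k=\bigoplus_{i\ge k}\mathbb Zh_ie_i\subset E_k$. Define a homomorphism $\pi_k:\Gamma_k\to\mathbb Z_N$ by $\pi_k(h_ie_i)=m_i$. It is onto because $m_n=1$. Its kernel $\Lambda_k$ is a full-rank lattice in $E_k$.

For $g\in V$, let $\mathrm{ext}_kg:E_k\to\mathbb R$ be the function that equals $(b_kg)\circ\pi_k$ on $\Gamma_k$ and is affine in each coordinate on each cell of this grid. It is continuous and $\Lambda_k$-periodic.

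For a $\Lambda_k$-periodic Lipschitz function $\varphi$ on $E_k$, put
$$\bar\varphi(x)=\tau_k^{-(n-k)}\int_{[0,\tau_k]^{n-k}}\varphi\Bigl(x-\sum_{i>k}t_ie_i\Bigr)\,dt,$$
with $\bar\varphi=\varphi$ when $k=n$. Define $\mathrm{samp}_k\varphi\in V$ by $\mathrm{samp}_k\varphi(\pi_k\gamma)=\bar\varphi(\gamma)$ for $\gamma\in\Gamma_k$.

Both operators are linear and preserve constant functions.

**Lemma 4.** *We have*
$$\mathrm{samp}_k\,\mathrm{ext}_k=S_k,\qquad \mathrm{Lip}(\mathrm{ext}_kg)\le4p_k(g),\qquad p_k(\mathrm{samp}_k\varphi)\le4\,\mathrm{Lip}(\varphi).$$

*Proof.* The trapezoidal rule is exact for piecewise affine functions. So interpolating and then averaging in the coordinate $i>k$ acts on grid values as $b_{i,k}(I+\sigma_i)/2$. This proves the identity.

Next, suppose $p_k(g)\le1$, and put $w=b_kg$ and $\phi=\mathrm{ext}_kg$. By (4),
$$\|(I-\sigma_j)D_iw\|_\infty\le2h_j/\tau_k\le2/q\qquad(i,j>k).\tag{6}$$
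Let $x$ be an interior point of a cell $\gamma-\sum_{i\ge k}[0,h_i]e_i$. Write its $k$-th coordinate as $\gamma_k-sh_k$, and let $z=\pi_k\gamma$.

Each $\partial_i\phi(x)$ is a convex combination of values of $(D_iw)\circ\pi_k$ at vertices of the cell. In particular $|\partial_k\phi(x)|\le1$. For $i>k$, the vertices with $k$-th coordinate $\gamma_k$ have total weight $1-s$, and the others have total weight $s$. By (6),
$$\partial_i\phi(x)=(1-s)D_iw(z)+sD_iw(z-m_k)+O(1/q)\qquad(i>k).$$
Therefore
$$\Bigl\|\sum_{i\ge k}\partial_i\phi(x)u_i\Bigr\|\le1+p_{k+1}(w)+O(1/q)\le3+o(1).$$
This proves the bound for $\mathrm{ext}_k$.

Finally, suppose $\mathrm{Lip}(\varphi)\le1$. Then $\mathrm{Lip}(\bar\varphi)\le1$, so $\|D_k\,\mathrm{samp}_k\varphi\|_\infty\le1$. For $i>k$, the derivative $\partial_i\bar\varphi$ is a mean of translates of
$$\tau_k^{-1}\bigl(\varphi-\varphi(\cdot-\tau_ke_i)\bigr).$$
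It therefore exists everywhere and is $(2/\tau_k)$-Lipschitz.

The full derivative of $\bar\varphi$ has norm at most $1$ almost everywhere. Hence $\|\sum_{i>k}\partial_i\bar\varphi\,u_i\|\le2$ almost everywhere, and by continuity everywhere. Moreover,
$$D_i\,\mathrm{samp}_k\varphi(\pi_k\gamma)=\partial_i\bar\varphi(\gamma)+O(1/q)\qquad(i>k).$$
Thus $p_k(\mathrm{samp}_k\varphi)\le3+o(1)$. $\square$

Now define operators between $U$ and $\mathbb R\oplus_\infty Y_1\oplus_\infty\dots\oplus_\infty Y_n$ by
$$Jf=\Bigl(\frac{f(0)}q,\ \bigl(4^{-k}(\mathrm{ext}_kM_{k+1}f)^\circ\bigr)_{k=1}^n\Bigr),$$
$$Q\bigl(t,(\varphi_k)\bigr)=qt+\Bigl(\sum_{k=1}^n4^k(I-S_{k-1})\,\mathrm{samp}_k\varphi_k\Bigr)^\circ.$$
Lemmas 2 and 4 give $\|J\|\le24$. Lemmas 3 and 4 give $\|Q\|\le48$.

Since $\mathrm{samp}_k\,\mathrm{ext}_kM_{k+1}=M_k$, identity (3) shows that $QJf-f$ is constant. It vanishes at $0$, so $QJ=I$. This proves (a).

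### 3.3. Proof of (b)

Put
$$L=\frac1qI+\sum_{i=1}^n2^{-i}D_i.$$
This operator has the form $cI-\sum c_i\sigma_i$ with $c_i>0$ and $c=1/q+\sum c_i$. By the Neumann series, $L$ is invertible and $L^{-1}$ preserves positivity. Also, $L^{-1}$ commutes with translations and $L^{-1}1=q$.

For $0\le a\le N$, let $\chi_a$ be the indicator of $[0,a)=\{0,\dots,a-1\}\subset\mathbb Z_N$, and put
$$P_af=L^{-1}(\chi_a\,Lf).$$
These are the partial sum projections of the basis $(L^{-1}1_{\{z\}})_{z=0}^{N-1}$ of $V$. Fix $a$, and write $P=P_a$ and $\chi=\chi_a$. We show that $\|P\|_{U\to U}\le200$.

**Step 1: resolvent estimates.** Let $s(z)=z/N$ for $0\le z<N$, and let
$$\omega=\sum_i2^{-i}h_i^{-1}1_{[0,m_i)}.$$
We have
$$D_is=\frac{m_i}{Nh_i}-h_i^{-1}1_{[0,m_i)},\qquad \frac{m_i}{Nh_i}=\frac{m_{i-1}}N\le\frac1q.$$
Thus $Ls\le2/q-\omega$, and so $L^{-1}\omega\le2-s\le2$. In particular, by translation invariance,
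$$L^{-1}1_A\le2^{i+1}h_i\quad\text{for every arc }A\subset\mathbb Z_N\text{ with at most }m_i\text{ points}.\tag{7}$$
Moreover,
$$D_i\chi=h_i^{-1}\bigl(1_{[0,m_i)}-1_{[a,a+m_i)}\bigr),\tag{8}$$
where arcs are read modulo $N$. Hence $\sum_i2^{-i}|D_i\chi|\le\omega+\omega(\cdot-a)$, and
$$\sum_i2^{-i}L^{-1}|D_i\chi|\le4.\tag{9}$$

Suppose $i\ge k+2$. The average $b_{i,k}$ maps $h_i^{-1}1_{[0,m_i)}$ to $\tau_k^{-1}$ times the indicator of an arc with $\tau_km_{i-1}\le m_{k+1}$ points. Since $b_{i,k}$ is a factor of $M_k$, (7) and (8) give
$$\bigl\|M_kL^{-1}|D_i\chi|\bigr\|_\infty=O(h_{k+1}/\tau_k)=o(1)\qquad(i\ge k+2).\tag{10}$$

**Step 2: commutator identities.** The product rule $D_i(\chi g)=\chi D_ig+(D_i\chi)\sigma_ig$ gives
$$Pg=\chi g-L^{-1}\sum_i2^{-i}(D_i\chi)\,\sigma_ig.$$
By (9),
$$\|Pg\|_\infty\le5\|g\|_\infty.\tag{11}$$
This says that the absolute row sums of the matrix of $P$ are at most $5$. So (11) also holds for $E^*$-valued functions.

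The same product rule, applied to $\chi\,Lg$, gives
$$D_iPg=PD_ig+L^{-1}\bigl[(D_i\chi)\,\sigma_iLg\bigr].\tag{12}$$

**Step 3: the norm of $P$.** Let $\|f\|_U\le1$. By Lemma 2 and (11), $|Pf(0)|/q\le50$.

Fix $k$ and put $g=M_{k+1}f$. By Lemma 2, $\|f-g\|_\infty=O(\tau_{k+1})$; for $k=n$ the difference is zero. By (5) and (11),
$$p_k\bigl(M_kP(f-g)\bigr)=O(\tau_{k+1}/\tau_k)=o(1).$$

We have $\|D_ig\|_\infty\le2\cdot4^i$ for $i\le k$, and $\|D_ig\|_\infty\le p_{k+1}(g)\le4^{k+1}$ for $i>k$. Consequently
$$\|Lg\|_\infty\le10+2\sum_{i\le k}2^i+4^{k+1}\sum_{i>k}2^{-i}\le13\cdot2^k.$$
By (12),
$$\nabla_kM_kPg=M_kP\nabla_kg+\sum_{i\ge k}M_kL^{-1}\bigl[(D_i\chi)\,\sigma_iLg\bigr]\,u_i.$$
We bound the right-hand side in three parts.

- The first term has norm at most $5p_k(g)\le30\cdot4^k$, by (11) and Lemma 2.
- By (9), the terms with $i\in\{k,k+1\}$ contribute at most $13\cdot2^k\cdot4(2^k+2^{k+1})=156\cdot4^k$.
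- By (10), the remaining terms contribute $o(1)$.

Thus $p_k(M_kPf)\le186\cdot4^k+o(1)$, uniformly in $a$ and $f$. This proves (b).

### 3.4. Proof of (c)

First we check that every nonzero vector of $\Lambda_1$ has norm at least $1$. Suppose $\gamma=\sum d_ih_ie_i\in\Lambda_1$ and $\|\gamma\|<1$. Then $|d_i|\le1/h_i-1$, so $|d_i|m_i\le m_{i-1}-m_i$. It follows that
$$\sum_{j>i}|d_j|m_j<m_i\qquad(0\le i\le n).$$
The case $i=0$ shows that $\sum d_jm_j$, which is a multiple of $N$, is zero. The other cases show that there is no first nonzero $d_i$. Hence $\gamma=0$.

The dilations $f\mapsto r^{-1}f(r\,\cdot)$ are weak\*-continuous isometries of $\mathrm{Lip}_0(E)$. After conjugating by one of them and changing $\varepsilon$, we may assume that $K$ lies in the ball of radius $1/4$. Let $\kappa$ be a folding map for $\Lambda_1$ that fixes this ball, and put
$$\alpha f=\mathrm{samp}_1(f\circ\kappa),\qquad \beta g=(\mathrm{ext}_1M_2g)^\circ.$$
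Each coordinate of $\alpha$ is a Bochner integral of evaluations, so $\alpha$ is weak\*-continuous.

Let $\mathrm{Lip}(f)\le1$. Then $p_1(\alpha f)\le12$ by Lemma 4. By (2),
$$4^{-k}p_k(M_k\alpha f)\le12k\,4^{-k}\le3.$$
Also $|\alpha f(0)|\le3n\tau_1$. Hence $\|\alpha\|\le3$. Lemmas 2 and 4 give $\|\beta\|\le96$.

For a $\Lambda_1$-periodic $\varphi$, the number $(\mathrm{ext}_1M_2\,\mathrm{samp}_1\varphi)(x)$ is a mean of values of $\varphi$ at points within distance $O(h_1)$ of $x$. Apply this to $\varphi=f\circ\kappa$, at $x\in K$ and at $0$. We get $|\beta\alpha f(x)-f(x)|=O(h_1)$. This proves (c) and completes the proof of Proposition 1. $\square$

## 4. Placing the model in $\mathcal F(X)$

From now on, $X\neq\{0\}$ is separable and has the $\lambda$-BAP, and $Z=\mathcal F(X)$.

A finite-dimensional quotient of $X$ need not be well complemented in $X$. The next lemma shows that this causes no difficulty for periodic functions.

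**Lemma 5.** *Let $\rho:X\to E$ be the quotient map onto a finite-dimensional quotient, and let $\Lambda\subset E$ be a full-rank lattice. The space $Y$ of $\Lambda$-periodic functions in $\mathrm{Lip}_0(E)$ satisfies $Y\prec_2\mathrm{Lip}_0(X)$.*

*Proof.* Put $\Delta=\rho^{-1}(\Lambda)$. Composition with $\rho$ identifies $Y$ isometrically with the $\Delta$-periodic functions in $\mathrm{Lip}_0(X)$. These functions are bounded.

Take invariant means on the groups $\Delta$ and $X$. For $f\in\mathrm{Lip}_0(X)$ define
$$g(x)=\mathfrak m_{\gamma\in\Delta}\bigl[f(x+\gamma)-f(\gamma)\bigr],\qquad \ell(x)=\mathfrak m_{y\in X}\bigl[g(x+y)-g(y)\bigr].$$
Both functions vanish at $0$ and have Lipschitz constant at most $\mathrm{Lip}(f)$.

For $\gamma\in\Delta$, invariance gives $g(x+\gamma)=g(x)+g(\gamma)$. It follows that $\ell(x+\gamma)=\ell(x)+g(\gamma)$. So $g-\ell$ is $\Delta$-periodic.

If $f$ is $\Delta$-periodic, then $g=f$, and $\ell=0$ because $f$ is bounded. Thus $f\mapsto g-\ell$ is a projection of norm at most $2$ onto the periodic functions. $\square$

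Call a finite-dimensional space $G$ *good* if it has a basis with constant at most $200$ and $G\prec_{4608}\ell_1(Z)$.

We will use the following perturbation argument twice.

**(Pert)** *Let $\mathcal R$ be a bounded family of operators on $Z$ whose members approximate the identity arbitrarily well on every finite subset of $\delta(X)$. For each finite-dimensional $H\subset Z$ there are $R\in\mathcal R$ and an operator $\Theta$ on $Z$ with $\|\Theta\|\le2$ and $\Theta R|_H=I_H$.*

To see this, fix a projection $\Pi$ onto $H$. By boundedness and density, some $R\in\mathcal R$ satisfies $\|(R-I)\Pi\|\le1/2$. Take $\Theta=(I+(R-I)\Pi)^{-1}$.

**Proposition 6.** *For every finite-dimensional $H\subset Z$ there are a good space $G$ and operators $A:Z\to G$ and $B:G\to Z$ with $BA|_H=I_H$ and $\|A\|\|B\|\le576\lambda$.*

*Proof.* Let $K\subset X$ be finite and let $\varepsilon>0$. Choose a nonzero finite-rank operator $T$ on $X$ with $\|T\|\le\lambda$ and $\|Tx-x\|\le\varepsilon$ for $x\in K$. Write
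$$T=\bar T\rho,\qquad \rho:X\to E=X/\ker T,\qquad \|\bar T\|\le\lambda.\tag{13}$$
Apply Proposition 1 to $E$, $\rho(K)$ and $\varepsilon$, and let $G=U^*$.

The dual basis of $G$ has constant at most $200$. Each $E_k$ is a quotient of $X$, and $\mathbb R\prec_1Z^*$. So Proposition 1(a) and Lemma 5 give
$$U\prec_{2304}\ell_\infty^{n+1}(Z^*)=\bigl(\ell_1^{n+1}(Z)\bigr)^*.$$
By (LR), the left inverse in this factorization can be made weak\*-continuous at the cost of a factor $2$. The embedding is automatically weak\*-continuous, since $U$ is finite-dimensional. Taking preadjoints shows that $G$ is good.

Define $A$ and $B$ by
$$A^*g=(\beta g)\circ\rho,\qquad B^*f=\alpha(f\circ\bar T).$$
Then $\|A\|\|B\|\le288\lambda$. For $x\in K$ and $\mathrm{Lip}(f)\le1$,
$$|A^*B^*f(x)-f(x)|\le\lambda\varepsilon+|f(Tx)-f(x)|\le(\lambda+1)\varepsilon.$$
Thus $\|BA\delta(x)-\delta(x)\|\le(\lambda+1)\varepsilon$ for $x\in K$. Apply (Pert) to the family of all operators $BA$ obtained in this way, and replace $B$ by $\Theta B$. $\square$

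The next lemma is due to Kaufmann [K], who proved that $Z\simeq\ell_1(Z)$. We include an argument to show that the constant is absolute.

**Lemma 7.** *We have $\ell_1(Z)\prec_CZ$ for an absolute constant $C$.*

*Proof.* For $j\in\mathbb Z$ put $\psi_j(x)=\max\{0,1-|\log_2\|x\|-j|\}$, with $\psi_j(0)=0$. Put $\eta_j=\psi_{j-1}+\psi_j+\psi_{j+1}$. Then $\sum_j\psi_j=1$ off the origin, and $\eta_j=1$ on the support of $\psi_j$.

The function $\psi_j$ is supported in the ball of radius $2^{j+1}$, and its Lipschitz constant is at most an absolute multiple of $2^{-j}$. So multiplication by $\psi_j$ or $\eta_j$ is bounded on $\mathrm{Lip}_0(X)$ by an absolute constant.

Let $d_jf(x)=2^jf(2^{-j}x)$, and choose an injection $\nu:\mathbb N\times\mathbb Z\to10\mathbb Z$. Define $J:\ell_\infty(Z^*)\to Z^*$ and $Q:Z^*\to\ell_\infty(Z^*)$ by
$$J\bigl((f_m)_m\bigr)=\sum_{m,j}d_{\nu(m,j)-j}(\psi_jf_m),\qquad (Qf)_m=\sum_jd_{j-\nu(m,j)}(\eta_{\nu(m,j)}f).$$
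In each sum, every nonzero point has a neighbourhood meeting at most five of the supports. So both operators are bounded by absolute constants. The choice of $\nu$ gives $QJ=I$.

The value of either sum at a point is a finite linear combination of point evaluations of the input. Hence both operators are adjoints, and their preadjoints give the lemma. $\square$

## 5. Two-sided approximation

To obtain commuting projections, we need approximating operators whose adjoints fix the functionals used at earlier steps. We arrange this by using only trigonometric polynomials as functionals. Let
$$\mathcal T=\mathrm{span}\{\cos\xi-1,\ \sin\xi:\ \xi\in X^*\}\subset Z^*.$$

**Proposition 8.** *For all finite-dimensional $H\subset Z$ and $F\subset\mathcal T$ there is a finite-rank operator $R$ on $Z$ with*
$$\|R\|\le41\lambda,\qquad R|_H=I_H,\qquad R^*|_F=I_F,\qquad R^*Z^*\subset\mathcal T.$$

*Proof.* **Step 1: fixing $H$.** Given a finite $K\subset X$ and $\varepsilon>0$, take $T=\bar T\rho$ as in (13). Choose a full-rank lattice $\Lambda\subset E$ so sparse that it has a folding map $\kappa$ fixing $\rho(K)$.

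For $f\in Z^*$, take a Fejér mean of $f\circ\bar T\circ\kappa$ on the torus $E/\Lambda$, compose it with $\rho$, and subtract the value at $0$. This defines a weak\*-continuous finite-rank operator on $Z^*$, of norm at most $3\lambda$, with range in $\mathcal T$.

Fejér means converge uniformly, at a common rate for all $3\lambda$-Lipschitz functions on the torus. So the preadjoints of these operators form a family to which (Pert) applies. We obtain a finite-rank operator $R_1$ with
$$\|R_1\|\le6\lambda,\qquad R_1|_H=I_H,\qquad R_1^*Z^*\subset\mathcal T.$$

**Step 2: fixing $F$.** We may assume $F\ne\{0\}$. The finitely many frequencies occurring in $F$ generate a free abelian subgroup of $X^*$. Let $\xi_1,\dots,\xi_d$ be a $\mathbb Z$-basis of it. Let $\Phi_r$ be the $r$-th Fejér kernel on $\mathbb R/2\pi\mathbb Z$, normalized to have mean $1$. Form the Bochner–Fejér kernel
$$\Psi(y)=\prod_{j=1}^d\Phi_r(\xi_j(y))=\sum_\xi c_\xi e^{i\xi(y)}.$$
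The sum is finite, $\Psi\ge0$, $c_0=1$ and $c_{-\xi}=c_\xi$. For each $\xi$ in the subgroup, $c_\xi\to1$ as $r\to\infty$.

Let $\mathfrak m$ be an invariant mean on $X$, extended to complex functions. It vanishes on nontrivial characters, so $\mathfrak m(\Psi)=1$. Define
$$Sf(x)=\mathfrak m_y\bigl[(\Psi(y)-1)(f(x+y)-f(y))\bigr].$$
Then $S$ is an operator on $Z^*$ with $\|S\|\le\mathfrak m(|\Psi-1|)\le2$. For $\xi\ne0$, it multiplies $e^{i\xi}-1$ by $c_\xi$. Hence $S|_F\to I_F$ as $r\to\infty$.

We claim that $S$ has finite rank and range in $\mathcal T$. For $\xi\ne0$ put
$$v(x)=\mathfrak m_y\bigl[e^{-i\xi(y)}(f(x+y)-f(y))\bigr].$$
Invariance gives $v(x+x')=e^{i\xi(x')}v(x)+v(x')$. Interchanging $x$ and $x'$ yields
$$(e^{i\xi(x')}-1)\,v(x)=(e^{i\xi(x)}-1)\,v(x').$$
Choosing $x'$ with $\xi(x')=\pi$ shows that $v$ is a multiple of $e^{i\xi}-1$. Since $\Psi-1$ is a finite linear combination of nontrivial characters and $Sf$ is real, the claim follows.

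Fix a weak\*-continuous projection $\Pi$ of $Z^*$ onto $F$. Choose $r$ so that $\|(I-S)\Pi\|\le1$. By (LR) there is a weak\*-continuous $S':Z^*\to SZ^*$ that agrees with $S$ on $F$ and has norm at most $4$. The operator $S'+(I-S)\Pi$ is then the adjoint of a finite-rank operator $R_2$ with
$$\|R_2\|\le5,\qquad R_2^*|_F=I_F,\qquad R_2^*Z^*\subset\mathcal T.$$

**Step 3.** Put $R=R_1+R_2-R_2R_1$. Then $\|R\|\le41\lambda$ and $R^*Z^*\subset\mathcal T$. The identities
$$I-R=(I-R_2)(I-R_1),\qquad I-R^*=(I-R_1^*)(I-R_2^*)$$
give the other two properties. $\square$

## 6. Proof of the theorem

In this section, "uniformly" means with constants depending only on $\lambda$.

**Step 1: a commuting sequence that factors through good spaces.** Let $(z_m)$ be dense in $Z$. We construct good spaces $G_m$ and uniformly bounded operators $A_m:Z\to G_m$ and $B_m:G_m\to Z$. They will satisfy $A_m^*G_m^*\subset\mathcal T$, and the operators $R_m=B_mA_m$ will satisfy
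$$R_mz_j=z_j\quad(j\le m),\qquad R_mB_j=B_j\ \text{ and }\ A_jR_m=A_j\quad(j<m).\tag{14}$$

At stage $m$, apply Proposition 8 to
$$H=\mathrm{span}(z_1,\dots,z_m)+\sum_{j<m}B_jG_j,\qquad F=\sum_{j<m}A_j^*G_j^*,$$
and call the resulting operator $R_m$. Then apply Proposition 6 to the subspace $R_mZ$. We get a good space $G_m$ and operators $A,B$ with $BAR_m=R_m$. Rescale so that $\|B\|\le1$ and $\|A\|\le576\lambda$. The operators $A_m=AR_m$ and $B_m=B$ have the required properties.

**Step 2: an FDD of a larger space.** Put
$$W=Z\oplus_1\Bigl(\sum_{j\ge1}G_j\Bigr)_{\ell_1},\qquad \widetilde G_m=G_1\oplus_1\dots\oplus_1G_m,\qquad C_m=I_{G_m}-A_mB_m.$$
Define uniformly bounded operators $Q_m:W\to\widetilde G_m$ and $J_m:\widetilde G_m\to W$ by
$$Q_m(z;g_1,g_2,\dots)=(g_1,\dots,g_{m-1},\,A_mz+C_mg_m),$$
$$J_m(g_1,\dots,g_{m-1},y)=\bigl(B_m(I+C_m)y;\ g_1,\dots,g_{m-1},\,C_my,\,0,\dots\bigr).$$
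Since $(I-C_m)(I+C_m)+C_m^2=I$, we have $Q_mJ_m=I$. So the operators $\mathcal P_m=J_mQ_m$ are uniformly bounded projections, and $\mathcal P_mW$ is uniformly isomorphic to $\widetilde G_m$.

If $R_mz=z$, then $C_mA_mz=A_m(z-R_mz)=0$. Hence $\mathcal P_m$ fixes every vector $(z;g_1,\dots,g_{m-1},0,\dots)$ with $R_mz=z$. By (14), it follows that $\mathcal P_{m+1}\mathcal P_m=\mathcal P_m$ and that $\mathcal P_m\to I$ strongly.

Next, (14) gives
$$A_mB_{m+1}C_{m+1}=A_m(I-R_{m+1})B_{m+1}=0.$$
The projection $\mathcal P_{m+1}$ leaves $g_1,\dots,g_m$ unchanged and replaces $z$ by
$$z'=B_{m+1}(I+C_{m+1})(A_{m+1}z+C_{m+1}g_{m+1}).$$
Thus $A_mz'=A_mR_{m+1}z=A_mz$. Therefore $Q_m\mathcal P_{m+1}=Q_m$, and so $\mathcal P_m\mathcal P_{m+1}=\mathcal P_m$.

Put $\mathcal P_0=0$ and $\widetilde G_0=\{0\}$. We have shown that the spaces $W_m=(\mathcal P_m-\mathcal P_{m-1})W$ form an FDD of $W$, with a constant depending only on $\lambda$.

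**Step 3: a basis of a larger space.** The space
$$W'=W\oplus_1\Bigl(\sum_{m\ge1}\widetilde G_{m-1}\Bigr)_{\ell_1}$$
has an FDD with blocks $W_m\oplus_1\widetilde G_{m-1}$, again with a constant depending only on $\lambda$. Uniformly in $m$,
$$W_m\oplus_1\widetilde G_{m-1}\simeq W_m\oplus_1\mathcal P_{m-1}W\simeq\mathcal P_mW\simeq\widetilde G_m.$$
Each $\widetilde G_m$ has a basis with constant at most $200$, obtained by concatenating the bases of its summands. So the blocks of this FDD have bases with uniformly bounded constants.

Concatenate these bases. Each partial sum projection is the sum of a partial sum projection of the FDD and a basis projection inside the next block. We therefore get a Schauder basis of $W'$ whose constant depends only on $\lambda$.

**Step 4: Pełczyński decomposition.** After rearranging summands, $W'=Z\oplus_1G_\infty$. Here $G_\infty$ is the $\ell_1$-sum of the spaces $G_j$, each repeated infinitely often. In particular, $G_\infty$ is isometric to $G_\infty\oplus_1G_\infty$.

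The $G_j$ are good, so
$$G_\infty\prec_{4608}\ell_1(\ell_1(Z))=\ell_1(Z).$$
By Lemma 7, $Z\simeq Z_0\oplus_1G_\infty$ for some space $Z_0$, with an absolute constant. Hence, again with absolute constants,
$$Z\simeq Z_0\oplus_1G_\infty\oplus_1G_\infty\simeq Z\oplus_1G_\infty=W'.$$
Thus $\mathcal F(X)$ has a Schauder basis whose constant depends only on $\lambda$. $\blacksquare$
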